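# A short proof of the Betti table of $(x_1^2,\dots,x_n^2,(x_1+\dots+x_n)^2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diethorn, Güntürkün, Hardesty, Mete, Şega, Sobieska and Veliche computed the Betti numbers of this ideal for odd $n$. They then used them to describe the linked Gorenstein ideal. We give short, self-contained proofs of both theorems by reversing the order. The Gorenstein ideal is found from two polynomial identities and the fact that the kernel and cokernel of an endomorphism have equal dimension. Its generators then reduce odd $n$ to even $n$ in a few lines. The proofs work in characteristic zero or greater than $\lfloor n/2\rfloor+1$, and this range is sharp.

## 1. Statements and previous work

Let $\Bbbk$ be a field, let $n\ge2$, and put $r=\lfloor n/2\rfloor$. In the notation of [1], $r=\ell+1$. Set
$$Q=\Bbbk[x_1,\dots,x_n],\qquad h=x_1+\dots+x_n,$$
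$$J=(x_1^2,\dots,x_n^2),\qquad I=J+(h^2),\qquad G=J:h^2,$$
and $P=Q/J$, $R=Q/I$, $A=Q/G$. We write $R^{(n)}$ and $A^{(n)}$ when $n$ matters. Their Betti numbers are taken over the polynomial ring in $n$ variables. *Row $d$* of a Betti table consists of the numbers $\beta_{i,i+d}$.

Except in §5.3, we assume that $\operatorname{char}\Bbbk=0$ or $\operatorname{char}\Bbbk>r+1$. This is implied by the hypothesis of [1], that the characteristic is $0$ or greater than $n$.

Put $H(z)=\sum_{d=0}^r\left(\binom{2r}{d}-\binom{2r}{d-2}\right)z^d$, and define integers $\rho_i$ by
$$(1-z)^{2r}H(z)=\sum_{i=0}^{r-1}(-1)^i\binom{2r+1}{i}z^{2i}+\sum_{i\in\mathbb Z}(-1)^i\rho_i\,z^{i+r}.\tag{1}$$
We check in §4 that these are the numbers $\rho_i(2r)$ defined recursively in [1]. Let $C_m=\frac1{m+1}\binom{2m}m$ be the $m$th Catalan number.

**Theorem A** ([1, Theorems A and 4.11]). *Let $n=2r+1\ge3$. The Betti table of $R$ is as follows.*

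- *In row $d$, for $0\le d<r$, the only nonzero entry is $\beta_{d,2d}=\binom{n+1}{d}$.*
- *In row $r$, we have $\beta_{i,i+r}=\rho_i$ for $i\ne r$, and $\beta_{r,2r}=\rho_r+\binom{n}{r-1}$.*
- *In row $r+1$, we have $\beta_{i,i+r+1}=\rho_{i-1}$. All other rows are zero.*

*Moreover, $\rho_i=0$ unless $1\le i\le 2r$, and*
$$\rho_{2r}=C_{r+1},\qquad \rho_i=\rho_{2r+2-i}\quad(i<r),\qquad \rho_r=\rho_{r+2}+\binom{2r+1}{r}.\tag{2}$$
*In particular, $\rho_1=0$ and $\rho_2=C_{r+1}$ when $n\ge7$.*

**Theorem B** ([1, Theorem B]). *The ideal $G$ is generated by $J$ and the polynomials obtained by permuting the variables in*
$$g_0=\begin{cases}(x_1-x_2)(x_3-x_4)\cdots(x_{n-2}-x_{n-1}),& n\text{ odd},\\ (x_1-x_2)\cdots(x_{n-3}-x_{n-2})\,x_{n-1},& n\text{ even}.\end{cases}$$
*For every monomial order with $x_1>\dots>x_n$, the initial ideal of $G$ is*
$$M=J+\big(x_{a_1}\cdots x_{a_r}\ :\ a_1<\dots<a_r,\ \ a_j\le 2j\text{ for all }j\big).$$
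*Thus $G$ has a Gröbner basis consisting of the squares and forms of degree $r$.*

### Previous proofs

For even $n$, the Betti numbers go back to Migliore and Miró-Roig [3]; see also Pardue and Richert [4]. For odd $n$, the proof in [1] has four stages.

1. It quotes the strong Lefschetz property of $P$ (Stanley, Watanabe, Cook) to obtain Hilbert functions.
2. It lifts $R$ to a one-dimensional ring. It proves that $x_n$ is regular on that ring by comparing its multiplicity with the size of a set of points.
3. It shows that $x_n$ is an exact zero divisor on $R$, and computes Betti numbers over $Q/(x_n^2)$.
4. It returns to $Q$ using the vanishing of the Eisenbud operator on liftable modules.

The proof of Theorem B in [1] then relies on the resulting Betti tables.

In characteristic zero, Dannetun [2] extended the Betti number computation to $n+1$ powers of general linear forms, one of which is a square. His proof follows the same four stages. He also gave generators of $J:h^d$. The sequel [5] quotes the Betti numbers from [1]. I know of no other proof of Theorem A.

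### What is new

The contribution is a proof that needs none of these four arguments.

- Theorem B is proved first, from scratch. Complementation of subsets matches an upper bound for the cokernel of $h^2$ on $P$ with a lower bound for its kernel. Neither bound has to be evaluated, and no Lefschetz theorem is used.
- The generators of $G$ still annihilate $h^2$ after lifting. This gives the regularity of $x_n$ by cancellation, without points or multiplicities. One mapping cone over $Q$ then finishes the reduction to even $n$.

Several ingredients are borrowed. The lifted ring in §3 and the pairing of indices in Step 2 of §2 come from [1]. The elementary symmetric polynomials in Step 1 appear in the Gröbner basis of $I$ in [6], and the initial ideal of $I$ was found independently in [7]. The argument for even $n$ is the standard one [1, 4], and is included in full.

Sections 2–4 use only textbook facts about initial ideals, Koszul complexes and minimal resolutions.

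## 2. Proof of Theorem B

Write $[m]=\{1,\dots,m\}$ and $x_S=\prod_{i\in S}x_i$. If $n$ is even, put $x_{2r+1}=0$. Let $\Gamma$ be the set of all products
$$g=\prod_{j=1}^r(x_{a_j}-x_{b_j}),$$
where $a_1,\dots,a_r,b_0,b_1,\dots,b_r$ is an ordering of $[2r+1]$. These generate the same ideal as the permutations of $g_0$. (For even $n$, a product with $b_0=2r+1$ is a difference of two permutations of $g_0$: expand its last factor.)

Since $h-x_{b_0}=\sum_{j=1}^r(x_{a_j}+x_{b_j})$ divides $h^2-x_{b_0}^2$, we have
$$g\cdot(h^2-x_{b_0}^2)\ \in\ \big(x_{a_1}^2-x_{b_1}^2,\ \dots,\ x_{a_r}^2-x_{b_r}^2\big).\tag{3}$$
In particular $gh^2\in J$, so $\Gamma\subseteq G$.

Call a set $S\subseteq[n]$

- *light* if $|S\cap[2j]|\le j$ for all $j\in[r]$;
- *heavy* if $|S\cap[2j]|\ge j$ for all $j\in[r]$.

Complementation exchanges light and heavy sets. Let $N$ be their common number.

**Step 1: the monomials $x_S$ with $S$ light span $R$.** Suppose $S$ is not light. Choose $j\in[r]$ and $T\subseteq S\cap[2j]$ with $|T|=j+1$. The set $U=[2j]\setminus T$ has $j-1$ elements. So in $R$ the element
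$$\sum_{i\in[n]\setminus U}x_i=h-\sum_{i\in U}x_i$$
is a sum of $j$ elements of square zero, and its $(j+1)$st power vanishes.

Modulo $J$, that power is $(j+1)!$ times the elementary symmetric polynomial $e_{j+1}(x_i:i\in[n]\setminus U)$. As $(j+1)!\ne0$ in $\Bbbk$, this polynomial lies in $I$. Its leading monomial is $x_T$, because $T$ consists of the $j+1$ smallest indices outside $U$. Hence $x_S\in\operatorname{in}(I)$. The monomials outside $\operatorname{in}(I)$ are squarefree and form a basis of $R$, so the claim follows.

**Step 2: each listed squarefree generator of $M$ is the leading monomial of an element of $\Gamma$.** Let $a_1<\dots<a_r$ with $a_j\le2j$. List the other elements of $[2r+1]$ as $b_0<\dots<b_r$. Exactly $a_j-j\le j$ of them are smaller than $a_j$, so $a_j<b_j$. The corresponding $g$ therefore has leading monomial $x_{a_1}\cdots x_{a_r}$. Thus $M\subseteq\operatorname{in}(G)$.

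**Step 3: the bounds meet.** The squarefree monomials in $M$ are exactly the $x_S$ with $S$ heavy. Also, $G/J$ and $R$ are the kernel and cokernel of multiplication by $h^2$ on the finite-dimensional space $P$. Hence
$$N=\dim M/J\ \le\ \dim \operatorname{in}(G)/J=\dim G/J=\dim R\ \le\ N.$$
So $M=\operatorname{in}(G)$. By Step 2, the squares together with $\Gamma$ form a Gröbner basis of $G$, and therefore generate it. ∎

We record two immediate consequences, of the theorem and of Step 1 respectively:
$$G_d=J_d\ \text{ for } d<r,\qquad\qquad R_d=0\ \text{ for } d>n-r.\tag{4}$$

## 3. Reduction from odd to even $n$

**Proposition 1.** *If $n=2r+1$, then for all $i,j$,*
$$\beta_{i,j}(R^{(n)})=\beta_{i,j}(R^{(n-1)})+\beta_{i-1,j-2}(R^{(n-1)}).$$

*Proof.* Put
$$t=x_n,\qquad D=Q/(x_1^2-t^2,\dots,x_{n-1}^2-t^2),\qquad f=h^2-t^2,\qquad L=D/fD.$$
Then
$$D/t^2D=P,\qquad L/t^2L=R^{(n)},\qquad L/tL=R^{(n-1)}.$$
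The ring $D$ is obtained from $\Bbbk[t]$ by adjoining roots of monic quadratics. So it is free over $\Bbbk[t]$, and $t$ is a nonzerodivisor on $D$. All the $x_i^2$ equal $t^2$ in $D$, so (3) says that $f\Gamma=0$ in $D$.

We claim that $t$ is a nonzerodivisor on $L$. Suppose $t^2u=fv$ with $u,v\in D$. Then $h^2$ kills the image of $v$ in $P$. By Theorem B, we can write $v=v_0+t^2w$ with $v_0\in\Gamma D$ and $w\in D$. Hence $t^2u=t^2fw$, and so $u=fw$. Thus $t^2$, and therefore $t$, is a nonzerodivisor on $L$.

Let $F$ be the minimal graded free resolution of $L$ over $Q$. By the claim, $F/tF$ is the minimal resolution of $L/tL$ over $Q/(t)$. Also by the claim, the mapping cone of $t^2\colon F(-2)\to F$ resolves $L/t^2L$ over $Q$. This cone is minimal, since all entries of its differentials lie in $(x_1,\dots,x_n)$. Its $i$th term is $F_i\oplus F_{i-1}(-2)$, which gives the formula. ∎

## 4. The even case and the proof of Theorem A

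**Proposition 2.** *Let $n=2r$. Then $\beta_{d,2d}(R)=\binom{n+1}{d}$ for $0\le d<r$, and $\beta_{i,i+r}(R)=\rho_i$ for all $i$. All other Betti numbers of $R$ vanish.*

*Proof.* For a graded module $X$, write $T_i(X)=\operatorname{Tor}_i^Q(X,\Bbbk)$. The space $T_i(X)_{i+d}$ is the homology of the Koszul strand
$$\textstyle\bigwedge^{i+1}\Bbbk^n\otimes X_{d-1}\to\bigwedge^{i}\Bbbk^n\otimes X_d\to\bigwedge^{i-1}\Bbbk^n\otimes X_{d+1}.$$
So (4) has two consequences. The rows $d>r$ of the table of $R$ vanish, and the projection $P\to A$ induces isomorphisms on Tor in rows $d\le r-2$.

The exact sequence $0\to A(-2)\xrightarrow{h^2}P\to R\to0$ gives an exact sequence
$$T_i(A)_{j-2}\to T_i(P)_j\to T_i(R)_j\to T_{i-1}(A)_{j-2}\to T_{i-1}(P)_j .$$
Suppose $j-i<r$. Both terms involving $A$ lie in rows at most $r-2$, so we may replace $A$ by $P$ in them. The two outer maps then become multiplication by $h^2$ on $T_\bullet(P)$, which is zero. Hence
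$$\beta_{i,j}(R)=\beta_{i,j}(P)+\beta_{i-1,j-2}(P).$$
The ring $P$ is resolved by the Koszul complex on $n$ quadrics. So this number is $\binom{n+1}{i}$ if $j=2i$, and $0$ otherwise.

Only row $r$ remains. By (4), the map $h^2\colon P_{d-2}\to P_d$ is injective for $d\le r$, and $R_d=0$ for $d>r$. So $R$ has Hilbert series $H(z)$, and
$$\sum_{i,j}(-1)^i\beta_{i,j}(R)z^j=(1-z)^{2r}H(z).$$
Comparing with (1) gives $\beta_{i,i+r}(R)=\rho_i$. ∎

**Proof of Theorem A.** Substituting Proposition 2 into Proposition 1 gives the table, by Pascal's rule. It remains to read the properties of the $\rho_i$ from (1).

Proposition 2 gives $\rho_i=0$ for $i\le0$. The left side $\Phi(z)$ of (1) has degree $3r$ and leading coefficient
$$\binom{2r}{r}-\binom{2r}{r-2}=\frac{4r+2}{(r+1)(r+2)}\binom{2r}{r}=C_{r+1}.$$
So $\rho_{2r}=C_{r+1}$, and $\rho_i=0$ for $i>2r$.

The number $\binom{2r}d-\binom{2r}{d-2}$ is the coefficient of $z^d$ in $(1-z^2)(1+z)^{2r}$, and it changes sign under $d\mapsto 2r+2-d$. Thus $H(z)-z^{2r+2}H(1/z)=(1-z^2)(1+z)^{2r}$. Multiplying by $(1-z)^{2r}$ gives
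$$\Phi(z)-z^{4r+2}\Phi(1/z)=(1-z^2)^{2r+1}.$$
Substitute the right side of (1) for $\Phi$. The first sum in (1) accounts for all terms of $(1-z^2)^{2r+1}$ except the middle two. What remains is
$$\sum_i(-1)^i(\rho_i-\rho_{2r+2-i})\,z^{i+r}=(-1)^r\binom{2r+1}{r}\big(z^{2r}-z^{2r+2}\big).$$
Comparing coefficients gives the rest of (2). ∎

**Agreement with the notation of [1].** Divide (1) by $(1-z)^{2r}$ and take the coefficient of $z^{m+r}$, where $m\ge1$. The left side contributes $0$, so
$$\rho_m=\sum_{i=0}^{m-1}(-1)^{i+m+1}\binom{2r+m-i-1}{2r-1}\rho_i+\sum_{i=0}^{r-1}(-1)^{i+m+1}\binom{3r+m-2i-1}{2r-1}\binom{2r+1}{i}.$$
Together with $\rho_0=0$, this is the recursion defining $\rho_m(2r)$ in [1, Notation 3.9]. For example, when $r=3$ we have $H=1+6z+14z^2+14z^3$, and (1) gives $(\rho_2,\dots,\rho_6)=(14,105,132,70,14)$.

## 5. Complements

Theorems A and B are now proved. This section recovers the other homological conclusions of [1] about $R$ and $A$ over $Q$, and shows that the characteristic bound is sharp.

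### 5.1. The socle of $R$ and the generators of $G/J$

By Theorem A and Proposition 2, for either parity of $n$ the only nonzero entry in column $n$ of the table of $R$ is $C_{r+1}$, in row $n-r$. So $R$ is level, with socle of dimension $C_{r+1}$ in degree $n-r$.

By Theorem B, $G/J$ is generated in degree $r$. By (4), the map $h^2\colon P_r\to P_{r+2}$ is onto. So the minimal number of generators of $G/J$ is $\binom nr-\binom n{r+2}=C_{r+1}$.

### 5.2. The Betti numbers of $A$

*Let $n=2r$.* Up to a shift by $2$, $A$ is a nonzero ideal of $P$, and the socle of $P$ is spanned by $x_1\cdots x_n$. So $A$ is Gorenstein of socle degree $n-2$, and $\beta_{i,j}(A)=\beta_{n-i,\,2n-2-j}(A)$.

We saw that the tables of $A$ and $P$ agree in rows at most $r-2$. Hence the nonzero entries outside row $r-1$ are
$$\beta_{i,2i}(A)=\binom ni\quad(0\le i\le r-2),\qquad \beta_{i,2i-2}(A)=\binom ni\quad(r+2\le i\le n).$$
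The exact sequence $0\to A(-2)\to P\to R\to 0$ gives
$$z^2\sum_{i,j}(-1)^i\beta_{i,j}(A)z^j=(1-z^2)^n-\Phi(z).$$
By (1) and (2), the entries of row $r-1$ are therefore
$$\beta_{i,i+r-1}(A)=\begin{cases}\rho_r-\binom{2r}{r},& i=r\pm1,\\ \rho_{i+1},&\text{otherwise}.\end{cases}$$

*Let $n=2r+1$,* and keep the notation of §3. Put $K=\operatorname{ann}_D(f)$, so that $\Gamma D\subseteq K$. As in §3, any $v\in K$ has the form $v_0+t^2w$ with $v_0\in\Gamma D$. Then $t^2fw=0$, so $w\in K$. Thus $K=\Gamma D+t^2K$, and $K=\Gamma D$ by graded Nakayama.

It follows that multiplication by $f$ embeds $L'=D/\Gamma D$ in $D$. So $t$ is a nonzerodivisor on $L'$. Theorem B gives $L'/t^2L'=A^{(n)}$ and $L'/tL'=A^{(n-1)}$. The mapping cone argument of §3 now yields
$$\beta_{i,j}(A^{(n)})=\beta_{i,j}(A^{(n-1)})+\beta_{i-1,j-2}(A^{(n-1)}).$$

### 5.3. The characteristic bound is sharp

Suppose $\operatorname{char}\Bbbk=p$ with $0<p\le r+1$. Then $h^p=\sum_i x_i^p\in J$, so $h^{p-2}\in G$. In $P$, however, $h^{p-2}=(p-2)!\,e_{p-2}(x_1,\dots,x_n)\neq0$. Since $p-2<r$, Theorem B fails.

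The same element shows that $\dim R_p>\binom np-\binom n{p-2}$. By (4), the right side is the value of $\dim R_p$ in characteristic zero. A Betti table determines the Hilbert function, so Theorem A (for odd $n$) and Proposition 2 (for even $n$) fail as well.

For $n\ge4$, this threshold agrees with the one found by Kustin and Vraciu [8] for the weak Lefschetz property of $\Bbbk[x_0,\dots,x_n]/(x_0^2,\dots,x_n^2)$. They also use Frobenius to produce relations of low degree.
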